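\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{The sharp scaling for large deviations of the invariant measures of the 2D stochastic Navier--Stokes equations with vanishing noise correlation}
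\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional Navier--Stokes equations, on the torus or on a smooth bounded domain with no-slip boundary conditions, forced by a Gaussian noise of strength $\sqrt\e$ whose covariance $Q_\e$ tends to the identity. We show that the invariant measures satisfy a large deviations principle with a good rate function in the Sobolev space of order $r$ if and only if $r<1$ and $\e\Tr(A^{r-1}Q_\e)\to0$, where $A$ is the Stokes operator. For $Q_\e=(I+\delta(\e)A^\beta)^{-1}$, with any $\beta>0$, the principle holds in $L^2$ exactly when $\e\log(1/\delta(\e))\to0$. In spaces of negative order it holds with no relation between $\e$ and $\delta(\e)$.
\end{abstract}

\section{Introduction}
Let $\cO$ be the torus $\mathbb T^2$ or a smooth bounded planar domain. This paper is about the stationary states of the equation
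\begin{equation}\label{eq_intro}
\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla p+\sqrt{\e\,Q_\e}\,\partial_t\xi,\qquad \operatorname{div}u=0,
\end{equation}
with periodic or no-slip boundary conditions. Here $\partial_t\xi$ is a space-time white noise and $Q_\e$ is a smoothing operator that disappears as $\e\downarrow0$. The model case is
\begin{equation}\label{eq_model}
Q_\e=(I+\delta(\e)A^\beta)^{-1},\qquad \beta>0,\quad \delta(\e)>0,\quad \lim_{\e\to0}\delta(\e)=0,
\end{equation}
where $A$ is the Stokes operator. The noise becomes weaker and rougher at the same time. We ask how fast it may become rough if the invariant measures $\nu_\e$ are to satisfy a large deviations principle.

For a fixed regular covariance, such a principle was proved by Brze\'zniak and Cerrai \cite{bc} on the torus and by Martirosyan \cite{m} on bounded domains; see also \cite{ltz}. The rate function is the quasi-potential. Brze\'zniak, Cerrai and Freidlin \cite{bcf} studied the quasi-potential $U$ associated with white noise, and showed that on the torus $U(x)=\norm{\nabla x}_{L^2}^2$. The joint limit \eqref{eq_model} was considered on finite time intervals by Cerrai and Debussche \cite{cd}, in $L^2$ and in Besov spaces of negative order.

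The first result on invariant measures in the joint limit is due to Cerrai and Paskal \cite{cp}. They obtained a large deviations principle in $L^2(\mathbb T^2)$, with rate function $U$, for $\beta>2$ and $\e\,\delta(\e)^{-2/\beta}\to0$. Their exponential estimate comes from the enstrophy balance, which is not available with no-slip boundary conditions. Recently Bai, Feng and Zhao \cite{bfz} used the energy balance instead and reached, again on the torus, $\beta>1$ and $\e\,\delta(\e)^{-1/\beta}\to0$. They also allow a scalar multiplicative amplitude, which we do not consider. To our knowledge this is the weakest scaling treated so far. Both arguments need the rate $\e\Tr Q_\e$ at which the noise injects energy to be small. In contrast, the principle for the paths in \cite{cp} requires only $\e\log(1/\delta(\e))\to0$.

Our purpose is to find the exact condition. We prove that, for every $\beta>0$ and in both geometries, $\{\nu_\e\}$ satisfies a large deviations principle in $L^2$ if and only if
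\[
\lim_{\e\to0}\e\log\frac1{\delta(\e)}=0.
\]
Theorem \ref{th_main} answers the same question in every Sobolev space and for general diagonal covariances. In spaces of negative order there is no restriction at all on $\delta(\e)$. The condition always says that the invariant measure of the \emph{linear} equation concentrates at $0$.

The main step is an a priori estimate that is uniform in the regularization. It draws on the work of Hairer and Rosati \cite{hr} and Hairer and Zhao \cite{hz} on the periodic equation with noise as rough as white noise. From them we take two ideas. One is to remove the roughest part of the interaction between the solution and the noise before estimating the energy. The other, from \cite{hz}, is to treat the noise differently above and below a frequency comparable to the size of the solution. The tail bounds in \cite{hz} are stretched exponential and concern a fixed noise. We need bounds at the speed $1/\e$, and we obtain Gaussian tails at this speed.

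To do so, we make the estimate pathwise. We subtract a damped Ornstein--Uhlenbeck process, a device used for instance in \cite{f}, with a frequency-dependent damping chosen so that no logarithm is lost. Borell's inequality \cite{bor} then turns second moment bounds into exponential ones, as in Ledoux's isoperimetric approach to large deviations \cite{l}. No Fourier analysis is used. On a bounded domain there is one further difficulty: the mean of the nonlinearity under the Gaussian measure does not vanish, and its obvious bound is of order $\e\log(1/\delta(\e))$. We remove the logarithm through a cancellation for the Stokes eigenfunctions (Lemma \ref{lem_eigen}).

\section{Preliminaries}
Throughout, $\cO$ is either $\mathbb T^2=[0,2\pi]^2$ or a bounded connected open subset of $\R^2$ with $C^\infty$ boundary. Let $H$ and $V$ be the closures in $L^2$ and $W^{1,2}$ of the smooth divergence-free fields that are periodic with mean zero in the first case, and compactly supported in the second. We fix a real orthonormal basis $\{e_k\}_{k\ge1}$ of $H$ with $Ae_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\cdots$. For $r\in\R$, the space $V^r$ has norm
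\[
\norm{x}_r^2=\sum_k\lambda_k^r\langle x,e_k\rangle^2.
\]
Thus $V^0=H$, $V^1=V$ and $\norm x_V=\norm{\nabla x}_{L^2}$. Lebesgue norms are always written $\norm\cdot_{L^p}$.

We use the following classical facts \cite{cf,me}: $\lambda_k\asymp k$; $V^n\subset W^{n,2}$ for $n\in\mathbb N$; and the inequalities of Ladyzhenskaya and Agmon,
\[
\norm f_{L^4}^2\le c\norm f_{L^2}\norm f_{W^{1,2}},\qquad \norm f_{L^\infty}^2\le c\norm f_{L^2}\norm f_{W^{2,2}}.
\]
Let $\Pi_\Lambda$ be the projection on the modes with $\lambda_k\le\Lambda$. For $f\in\Pi_\Lambda H$, Agmon's inequality gives $\norm f_{L^\infty}\le c\Lambda^{1/2}\norm f_H$ and $\norm{\nabla f}_{L^\infty}\le c\Lambda\norm f_H$. By duality,
\begin{equation}\label{eq_pointwise}
\sum_{\lambda_k\le\Lambda}|e_k(x)|^2\le c\Lambda,\qquad \sum_{\lambda_k\le\Lambda}|\nabla e_k(x)|^2\le c\Lambda^2,\qquad x\in\cO.
\end{equation}
Integrating the first bound over the level sets of a nonincreasing function $F\ge0$, we get
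\begin{equation}\label{eq_layer}
\sum_kF(\lambda_k)|e_k(x)|^2\le c\int_0^\infty F(\lambda)\,d\lambda.
\end{equation}
For $j\ge0$, let $\cI_j=\{k:4^j\le\lambda_k/\lambda_1<4^{j+1}\}$ and let $P_j$ be the projection on these modes. Then $|\cI_j|\le c4^j$ and
\begin{equation}\label{eq_block}
\norm{P_jx}_{L^4}\le c2^{j/2}\norm{P_jx}_H\le c2^{-j/4}\norm x_{3/4}.
\end{equation}
In particular $V^{3/4}\subset L^4$.

For $u,v\in H\cap L^4$ and $\phi\in V$ we set
\[
\langle B(u,v),\phi\rangle=-\int_\cO(u\cdot\nabla)\phi\cdot v,\qquad B(u)=B(u,u),\qquad L_uv=B(u,v)+B(v,u).
\]
Then $\langle B(u,v),v\rangle=0$ for $u,v\in V$, and
\begin{equation}\label{eq_B}
\norm{B(u,v)}_{-1}\le\norm{\,|u||v|\,}_{L^2}\le\norm u_{L^4}\norm v_{L^4},\qquad
\langle L_uv,\phi\rangle=-\int_\cO u\cdot(\nabla\phi+\nabla\phi^{T})v.
\end{equation}
Let $\cE(0,T)=L^2(0,T;V)\cap W^{1,2}(0,T;V^{-1})\subset C([0,T];H)$. Given $\zeta\in C([0,T];H\cap L^4)$ and $f\in L^2(0,T;V^{-1})$, the problem
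\begin{equation}\label{eq_det}
y'+Ay+B(y+\zeta)=f,\qquad y(0)=x\in H,
\end{equation}
has a unique solution in $\cE(0,T)$. It depends continuously on $x$ and is bounded in terms of the norms of the data (see \cite{bl}). When $\zeta=0$ we denote it by $u^x_f$. For $x\in V$ and $f\in L^2(0,T;H)$, the classical estimate for strong solutions \cite{cf} reads
\begin{equation}\label{eq_strong}
\sup_{t\le T}\norm{u^x_f(t)}_V^2\le c\big(\norm x_V^2+\norm f^2\big)\exp\Big(c\big(\norm x_H^2+\norm f^2\big)^2\Big),
\end{equation}
with $c$ independent of $T$. Here and below, a norm without subscript is the $L^2$ norm in time with values in $H$. The quasi-potential is
\begin{equation}\label{eq_U}
U(x)=\inf\Big\{\tfrac12\norm f^2:\ T>0,\ f\in L^2(0,T;H),\ u^0_f(T)=x\Big\},
\end{equation}
with $U=+\infty$ outside $H$. We write $\Phi(s)=\{U\le s\}$. On the torus, $U(x)=\norm x_V^2$ for $x\in V$, and $U=+\infty$ elsewhere \cite[Theorem 7.1]{bcf}.

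Our assumption on the covariance is that
\begin{equation}\label{eq_Q}
Q_\e e_k=\sigma_{\e,k}^2e_k,\qquad 0\le\sigma_{\e,k}\le1,\qquad \lim_{\e\to0}\sigma_{\e,k}=1,\qquad \sup_k\lambda_k^\beta\sigma_{\e,k}^2<\infty,
\end{equation}
for some $\beta>0$. The last condition is qualitative. Both $\beta$ and the supremum may depend on $\e$, and they only serve to make the solutions function-valued. The operators \eqref{eq_model} satisfy \eqref{eq_Q}.

Let $w=(w_k)_{k\ge1}$ be independent two-sided Brownian motions on their canonical space $(\Omega,\P)$. Equation \eqref{eq_intro} becomes
\begin{equation}\label{eq_NS}
du+[Au+B(u)]\,dt=\sqrt{\e\,Q_\e}\,dw,\qquad t\ge0.
\end{equation}
The stationary solution of the linear equation is
\[
z(t)=\sqrt\e\sum_k\sigma_{\e,k}\,e_k\int_{-\infty}^te^{-\lambda_k(t-s)}\,dw_k(s),\qquad \E\norm{z(t)}_r^2=\frac\e2\Tr(A^{r-1}Q_\e).
\]
We define the integrals pathwise, by integration by parts. By \eqref{eq_layer} and \eqref{eq_Q}, we have $\E|z(t,x)-z(s,x)|^2\le C_\e|t-s|^{\alpha}$ for $0<\alpha<\beta\wedge1$. Kolmogorov's criterion then shows that the linear space
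\[
\Omega_\e=\{w:\ \text{each $w_k$ grows at most linearly, and }z(w)\in C(\R;H\cap L^4)\}
\]
has full measure. It contains the Cameron--Martin space $\{\int_0^\cdot h:h\in L^2(\R;H)\}$. For $w\in\Omega_\e$, the solution of \eqref{eq_NS} is
\[
u=z+Y,\qquad Y'+AY+B(Y+z)=0,\qquad Y(0)=u(0)-z(0).
\]
It defines a Feller Markov process in $H$. Random initial data are taken independent of $w$.

We will use Borell's inequality \cite{bor,l} in the following form. If $G\subset\Omega_\e$ is measurable, $\P(G)\ge1/2$ and $s>0$, then outside an event of probability at most $e^{-s/\e}$ we can write
\begin{equation}\label{eq_borell}
w=w'+\e^{-1/2}\int_0^\cdot h(t)\,dt,\qquad w'\in G,\quad h\in L^2(\R;H),\quad \tfrac12\norm h^2\le s.
\end{equation}

\begin{definition}
A family of probability measures $\{\mu_\e\}$ satisfies a large deviations principle (LDP) in a separable Banach space $E$, with rate function $J$, if $\mu_\e(E)=1$ for small $\e$, the level sets of $J$ are compact in $E$, and for all $x\in E$ and $s,\theta,\gamma>0$,
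\[
\mu_\e(\norm{\cdot-x}_E<\theta)\ge e^{-(J(x)+\gamma)/\e},\qquad
\mu_\e\big(\dist_E(\cdot,\{J\le s\})\ge\theta\big)\le e^{-(s-\gamma)/\e}
\]
when $\e$ is small enough.
\end{definition}

Since the level sets are compact, this is equivalent to the formulation with open and closed sets, and to the one used in \cite{cp}; see \cite[Chapter 3]{fw}. We can now state our result.

\begin{theorem}\label{th_main}
Assume \eqref{eq_Q}. For all small $\e$, equation \eqref{eq_NS} has an invariant probability measure on $H$. Let $\nu_\e$ be any such measure and let $r\in\R$. Then $\{\nu_\e\}$ satisfies an LDP in $V^r$ if and only if
\begin{equation}\label{eq_cond}
r<1\qquad\text{and}\qquad\lim_{\e\to0}\e\Tr(A^{r-1}Q_\e)=0.
\end{equation}
In that case the rate function is $U$. If $r<1$ and the second condition fails, then $\nu_\e$ does not even converge weakly to the Dirac mass at $0$ in $V^r$.
\end{theorem}

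Since $\lambda_k\asymp k$, for the covariance \eqref{eq_model} and $r<1$ the trace in \eqref{eq_cond} is comparable to $\int_1^\infty\lambda^{r-1}(1+\delta(\e)\lambda^\beta)^{-1}d\lambda$. This gives the following list.

\begin{corollary}
Let $Q_\e$ be given by \eqref{eq_model}, with any $\beta>0$. Then $\{\nu_\e\}$ satisfies an LDP, with rate function $U$,
\begin{enumerate}[(i)]
\item in $V^r$ with $r<0$, for every choice of $\delta(\e)\to0$;
\item in $H$, if and only if $\e\log(1/\delta(\e))\to0$;
\item in $V^r$ with $0<r<1$, if and only if $r<\beta$ and $\e\,\delta(\e)^{-r/\beta}\to0$.
\end{enumerate}
For $r\ge1$ it satisfies no LDP in $V^r$ with compact level sets.
\end{corollary}

\section{Uniform estimates for the paths}
From now on $\e\le1$. We fix $a\in[3/4,1)$ and put
\[
\kappa=\frac{1-a}2,\qquad q=\frac8{1-a},\qquad \vartheta=\frac{3+a}4.
\]
Then $\norm{e^{-tA}}_{V^{-1-\kappa}\to V^a}\le ct^{-\vartheta}$ and $\vartheta+1/q<1$. H\"older's inequality gives
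\begin{equation}\label{eq_smooth}
\Big\lVert\int_0^te^{-(t-s)A}F(s)\,ds\Big\rVert_a\le C_T\norm F_{L^q(0,t;V^{-1-\kappa})},\qquad t\le T.
\end{equation}
Constants denoted by $c$ depend only on $\cO$ and $a$. No constant in this section depends on $\e$, on $Q_\e$, or on the parameter $K$ introduced next.

\subsection{Estimates for the Ornstein--Uhlenbeck process}
For $K\ge K_1:=\lambda_1^{1/2}$, define $A_Ke_k=\mu_ke_k$, where $\mu_k=\max(\lambda_k,K\lambda_k^{1/2})$. Let $\zeta$ be the stationary solution of
\[
d\zeta+A_K\zeta\,dt=\sqrt{\e\,Q_\e}\,dw,
\]
defined pathwise like $z$, and let $g=(A_K-A)\zeta$. The processes $\zeta$ and $z$ differ only in the modes with $\lambda_k<K^2$. For $K=K_1$ we have $\zeta=z$ and $g=0$. The coordinates of $\zeta(t)$ are independent centered Gaussian variables with variances
\[
\alpha_k=\frac{\e\,\sigma_{\e,k}^2}{2\mu_k}\le\frac{\e}{2\lambda_k}.
\]
It follows that
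\begin{equation}\label{eq_g}
\E\norm{g(t)}_{-1}^2\le\e K\sum_{\lambda_k<K^2}\lambda_k^{-1/2}\le c\e K^2,\qquad
\E\norm{\zeta(t)-z(t)}_H^2\le2\e\sum_{\lambda_k<K^2}\lambda_k^{-1}\le c\e K^2.
\end{equation}

Recall that all moments of a Gaussian vector, or of a Hilbert space valued element of the second Wiener chaos, are comparable. Also, a centered Gaussian field $X$ satisfies $\norm X_{L^q(\Omega;L^4)}\le c\sup_x(\E|X(x)|^2)^{1/2}$. By \eqref{eq_layer} and \eqref{eq_Q}, $\Pi_\Lambda\zeta(t)\to\zeta(t)$ in $L^q(\Omega;L^4)$ as $\Lambda\to\infty$, which justifies the series expansions below.

We start with the cancellation that controls $\E B(\zeta)$. For $\phi\in V$, the trivial bound on the sum in the next lemma is of order $4^j$.

\begin{lemma}\label{lem_eigen}
For every $j\ge0$ and $\phi\in V^4$,
\[
\sum_{k\in\cI_j}|\langle B(e_k),\phi\rangle|\le c\,2^{9j/5}\norm\phi_4.
\]
\end{lemma}
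\begin{proof}
Write $x^\perp=(-x_2,x_1)$ and $\omega_k=\operatorname{curl}e_k$, and let $\pi_k$ be the pressure, so that $-\Delta e_k+\nabla\pi_k=\lambda_ke_k$. Then
\[
\Delta\pi_k=0,\qquad-\Delta\omega_k=\lambda_k\omega_k,\qquad\norm{\nabla\pi_k}_{L^2}\le c\lambda_k,\qquad\norm{\omega_k}_{L^2}\le c\lambda_k^{1/2}.
\]
Since $\Delta e_k=\nabla^\perp\omega_k$, we have $\lambda_ke_k^\perp=\nabla\omega_k+\nabla^\perp\pi_k$. Hence
\[
(e_k\cdot\nabla)e_k=\tfrac12\nabla|e_k|^2+\omega_ke_k^\perp=\tfrac12\nabla\big(|e_k|^2+\lambda_k^{-1}\omega_k^2\big)+\lambda_k^{-1}\omega_k\nabla^\perp\pi_k,
\]
and therefore
\begin{equation}\label{eq_identity}
\langle B(e_k),\phi\rangle=\lambda_k^{-1}\int_\cO\omega_k\,\phi\cdot\nabla^\perp\pi_k.
\end{equation}
On the torus $\pi_k$ is constant, so $B(e_k)=0$.

On a bounded domain, let $\norm\phi_4=1$ and $d(x)=\dist(x,\partial\cO)$. Then $\norm\phi_{C^2}\le c$ and $|\phi|\le cd$. For $\ell\in(0,1]$, choose a smooth $\chi:\cO\to[0,1]$ that vanishes on $\{d\le\ell/2\}$, equals $1$ on $\{d\ge\ell\}$, and satisfies $|\nabla^n\chi|\le c\ell^{-n}$ for $n=1,2$. We split $\phi=(1-\chi)\phi+\chi\phi$ in \eqref{eq_identity}.

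The first part contributes at most $c\ell\norm{\omega_k}_{L^2(d<\ell)}$. By the Cauchy--Schwarz inequality and the gradient bound in \eqref{eq_pointwise}, the sum of these terms over $\cI_j$ is at most
\[
c\ell\,2^j(\ell\,16^j)^{1/2}=c\ell^{3/2}8^j.
\]

The second part has compact support, so its contribution equals
\[
-\lambda_k^{-2}\int_\cO\omega_k\,\Delta(\chi\phi\cdot\nabla^\perp\pi_k).
\]
We have $|\nabla(\chi\phi)|\le c$ and $|\Delta(\chi\phi)|\le c/\ell$. Since $\nabla\pi_k$ is harmonic, Caccioppoli's inequality gives $\norm{\nabla^2\pi_k}_{L^2(d>\ell/2)}\le c\lambda_k/\ell$. Thus $\norm{\Delta(\chi\phi\cdot\nabla^\perp\pi_k)}_{L^2}\le c\lambda_k/\ell$, and the contribution is at most $c\lambda_k^{-1/2}/\ell$. Its sum over $\cI_j$ is at most $c2^j/\ell$. The choice $\ell=2^{-4j/5}$ concludes the proof.
\end{proof}

\begin{lemma}\label{lem_square}
We have $\norm{B(\zeta(t))}_{L^q(\Omega;V^{-1-\kappa})}\le c\e$.
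\end{lemma}
\begin{proof}
\emph{Step 1: the mean.} We have $\E B(\zeta)=\sum_jm_j$, with $m_j=\sum_{k\in\cI_j}\alpha_kB(e_k)$. From \eqref{eq_B} and \eqref{eq_pointwise} we get $\norm{m_j}_{-1}\le c\e$. Lemma \ref{lem_eigen} gives $\norm{m_j}_{-4}\le c\e2^{-j/5}$. By interpolation, $\norm{m_j}_{-1-\kappa}\le c\e2^{-j\kappa/15}$, which is summable.

\emph{Step 2: the fluctuation.} The coefficients $b_{kln}=\langle L_{e_k}e_l,e_n\rangle$ are symmetric in $k$ and $l$. With $\cI_{\le j}=\cI_0\cup\dots\cup\cI_j$,
\[
\operatorname{Var}\langle B(\zeta),e_n\rangle=\frac12\sum_{k,l}\alpha_k\alpha_lb_{kln}^2\le\e^2\sum_jW_{jn},\qquad
W_{jn}:=\sum_{k\in\cI_j}\sum_{l\in\cI_{\le j}}\frac{b_{kln}^2}{\lambda_k\lambda_l}.
\]
By \eqref{eq_B} and Bessel's inequality,
\[
\sum_kb_{kln}^2\le4\int_\cO|\nabla e_n|^2|e_l|^2,\qquad\sum_n\lambda_n^{-1}b_{kln}^2\le4\int_\cO|e_k|^2|e_l|^2.
\]
Moreover $\sum_{l\in\cI_{\le j}}\lambda_l^{-1}|e_l(x)|^2\le c(j+1)$ by \eqref{eq_pointwise}. Therefore
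\[
W_{jn}\le c(j+1)4^{-j}\lambda_n,\qquad\sum_n\lambda_n^{-1}W_{jn}\le c(j+1).
\]
Using the first bound for $n\in\cI_{\le j}$ and the second for the other $n$, we find $\sum_n\lambda_n^{-1-\kappa}W_{jn}\le c(j+1)4^{-j\kappa}$. Summing over $j$ gives $\E\norm{B(\zeta)-\E B(\zeta)}_{-1-\kappa}^2\le c\e^2$. The $q$-th moment follows, since this vector belongs to the second chaos.
\end{proof}

The operator $L_\zeta:V\to V^{-1}$ is not bounded uniformly in the regularization. We split it into a part that is, and a part with values at very high frequencies. Let $\Lambda_i=2^{i^2}K^2$, and define
\[
\cR(t)x=\sum_{i\ge0}\Pi_{\Lambda_i}L_{\zeta(t)}P_ix,\qquad\cS(t)x=\sum_{i\ge0}(I-\Pi_{\Lambda_i})L_{\zeta(t)}P_ix,\qquad x\in V^{3/4}.
\]
By \eqref{eq_block} and \eqref{eq_B}, both series converge in $V^{-1}$, with norm at most $c\norm{\zeta(t)}_{L^4}\norm x_{3/4}$, and $\cR+\cS=L_\zeta$. All the information that we need about the noise is contained in the stationary process
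\begin{equation}\label{eq_rho}
\begin{split}
\rho_K(t)={}&\norm{\cR(t)}_{V^{3/4}\to V^{-1}}+\norm{\cS(t)}_{H\to V^{-1-\kappa}}+K\int_0^\infty\norm{e^{-\tau A}\cS(t-\tau)}_{H\to L^4}\,d\tau\\
&+\norm{B(\zeta(t))}_{-1-\kappa}+K^{-1}\norm{g(t)}_{-1},
\end{split}
\end{equation}
where the operator norms are computed on $V^{3/4}$.

\begin{lemma}\label{lem_rho}
We have $\norm{\rho_K(t)}_{L^q(\Omega)}\le c\sqrt\e$ for all $K\ge K_1$. In particular, for fixed $T,\eta>0$,
\[
\lim_{\e\to0}\ \sup_{K,\,t}\ \P\big(\norm{\rho_K}_{L^q(t,t+T)}>\eta\big)=0.
\]
\end{lemma}
\begin{proof}
The last two terms in \eqref{eq_rho} are handled by Lemma \ref{lem_square} and \eqref{eq_g}.

\emph{Step 1: the operator $\cR$.} Write $\zeta=\zeta_i^-+\zeta_i^+$, with $\zeta_i^-=\Pi_{4^i\Lambda_i}\zeta$. By \eqref{eq_block} and \eqref{eq_B},
\[
\norm\cR_{V^{3/4}\to V^{-1}}\le c\sum_i2^{-i/4}\big(\norm{\zeta_i^-}_{L^4}+Z_i\big),\qquad Z_i^2:=\sum_{m\in\cI_i}\norm{\Pi_{\Lambda_i}L_{\zeta_i^+}e_m}_{-1}^2.
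\]
From \eqref{eq_layer} we obtain
\[
\E|\zeta_i^-(x)|^2\le c\e\int_0^{4^i\Lambda_i}\frac{d\lambda}{\max(\lambda,K\lambda^{1/2})}\le c\e(1+i^2).
\]
This is where the damping is used: the bound does not depend on $K$. The coordinates of $\zeta_i^+$ have variance at most $\e/(4^i\Lambda_i)$. By \eqref{eq_B}, Bessel's inequality and \eqref{eq_pointwise},
\[
\E Z_i^2\le\frac{4\e}{4^i\Lambda_i}\sum_{\lambda_n\le\Lambda_i}\lambda_n^{-1}\int_\cO|\nabla e_n|^2\sum_{m\in\cI_i}|e_m|^2\le c\e.
\]
Summing over $i$ bounds the first term in \eqref{eq_rho}.

\emph{Step 2: the operator $\cS$.} Let $X_m=L_\zeta e_m$. By \eqref{eq_pointwise}, for $x\in V$,
\[
\norm{L_xe_m}_H\le\norm{e_m}_{L^\infty}\norm x_V+\norm{\nabla e_m}_{L^\infty}\norm x_H\le c\lambda_m\norm x_V.
\]
Hence, for $\phi\in V$,
\[
\E\langle X_m,\phi\rangle^2\le\e\sum_k\lambda_k^{-1}\langle L_{e_k}e_m,\phi\rangle^2=\e\sup_{\norm x_V\le1}\langle L_xe_m,\phi\rangle^2\le c\e\lambda_m^2\norm\phi_H^2.
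\]
For $m\in\cI_i$, put $\tilde X_m=(I-\Pi_{\Lambda_i})X_m$. The last bound and \eqref{eq_layer} give
\begin{align*}
\E\norm{\tilde X_m}_{-1-\kappa}^2&\le c\e16^i\sum_{\lambda_n>\Lambda_i}\lambda_n^{-1-\kappa}\le c\e16^i\Lambda_i^{-\kappa},\\
\E|e^{-\tau A}\tilde X_m(x)|^2&\le c\e16^i\sum_{\lambda_n>\Lambda_i}e^{-2\tau\lambda_n}|e_n(x)|^2\le c\e16^i\tau^{-1}e^{-\tau\Lambda_i}.
\end{align*}
Now $\cS x=\sum_m\langle x,e_m\rangle\tilde X_m$ and $|\cI_i|\le c4^i$. So the second and third terms in \eqref{eq_rho} have $L^q(\Omega)$ norms at most
\[
c\sqrt\e\sum_i16^i\Lambda_i^{-\kappa/2}\qquad\text{and}\qquad c\sqrt\e\,K\sum_i16^i\int_0^\infty\tau^{-1/2}e^{-\tau\Lambda_i/2}\,d\tau=c\sqrt\e\sum_i16^i2^{-i^2/2}.
\]
Both are bounded by $c\sqrt\e$.
\end{proof}

\subsection{Estimates for the Navier--Stokes process}
Fix $w'\in\Omega_\e$ and $h\in L^2(\R;H)$. Let $u$ be a solution of \eqref{eq_NS} driven by $w=w'+\e^{-1/2}\int_0^\cdot h$, and let $f=\sqrt{Q_\e}\,h$. Then $z(w)=z(w')+z^h$, where $z^h(t)=\int_{-\infty}^te^{-(t-s)A}f(s)\,ds$ and $\norm{z^h(t)}_V\le\norm h$. The function
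\begin{equation}\label{eq_shift}
y:=u-\zeta(w')=Y+z^h+(z-\zeta)(w'),\qquad\text{where }Y=u-z(w),
\end{equation}
belongs to $\cE(0,T)$ and solves
\begin{equation}\label{eq_y}
y'+Ay+B(y+\zeta)=g+f,
\end{equation}
with $\zeta$ and $g$ evaluated at $w'$. The next two lemmas are deterministic statements about \eqref{eq_y}, in which $\rho_K$ is also evaluated at $w'$. They hold equally on any translate of $[0,T]$.

\begin{lemma}\label{lem_energy}
For every $b\ge1$ and $T>0$ there exist $\eta_0,C>0$ with the following property. Let $K\ge K_1$, let $y\in\cE(0,T)$ solve \eqref{eq_y}, and assume that
\[
\norm{y(0)}_H\le bK,\qquad\norm f\le bK,\qquad\norm{\rho_K}_{L^q(0,T)}\le\eta\le\eta_0.
\]
Then $y=v+\psi$, where $\sup_{t\le T}\norm{\psi(t)}_a\le C\eta K$ and
\begin{align}
\norm{v(T)}_H^2&\le e^{-\lambda_1T}\norm{y(0)}_H^2+2\lambda_1^{-1}\norm f^2+C\eta^2K^2,\label{eq_decay}\\
\int_0^T\norm{v(t)}_V^2\,dt&\le\norm{y(0)}_H^2+2\lambda_1^{-1}\norm f^2+C\eta^2K^2.\label{eq_dissip}
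\end{align}
\end{lemma}
\begin{proof}
Define
\[
\psi(t)=-\int_0^te^{-(t-s)A}\big[\cS(s)y(s)+B(\zeta(s))\big]\,ds,\qquad v=y-\psi.
\]
The bracket belongs to $L^2(0,T;V^{-1})$, so $\psi,v\in\cE(0,T)$, and
\begin{equation}\label{eq_v}
v'+Av+B(v+\psi)+\cR(v+\psi)=g+f,\qquad v(0)=y(0).
\end{equation}
Set
\[
M(t)=\sup_{s\le t}\norm{y(s)}_H,\qquad N(t)^2=\sup_{s\le t}\norm{v(s)}_H^2+\int_0^t\norm{v(s)}_V^2\,ds,\qquad n(t)=1+\frac{N(t)}K.
\]
By \eqref{eq_smooth}, \eqref{eq_rho} and the embedding $V^a\subset L^4$,
\[
\norm{\psi(t)}_a\le C\eta\,(M(t)+1),\qquad\norm{\psi(t)}_{L^4}\le K^{-1}\rho_K(t)M(t)+C\eta.
\]
For small $\eta$, the first bound implies $M\le2N+1$. Since $K\ge K_1$, we deduce
\begin{equation}\label{eq_psi}
\sup_{s\le t}\norm{\psi(s)}_a\le C\eta Kn(t),\qquad\norm\psi_{L^4(0,t;L^4)}\le C\eta\,n(t).
\end{equation}

We test \eqref{eq_v} with $v$. Using $\langle B(v+\psi,v),v\rangle=0$ and \eqref{eq_B}, we get
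\begin{equation}\label{eq_energy}
\frac d{dt}\norm v_H^2+\norm v_V^2\le2F^2+2\lambda_1^{-1}\norm f_H^2,
\end{equation}
where
\[
F=\big(\norm v_{L^4}+\norm\psi_{L^4}\big)\norm\psi_{L^4}+\rho_K\big(\norm v_{3/4}+\norm\psi_{3/4}+K\big).
\]
By interpolation, the norms of $v$ in $L^4(0,t;L^4)$ and in $L^{8/3}(0,t;V^{3/4})$ are at most $cN(t)$. Since $q\ge8$, H\"older's inequality and \eqref{eq_psi} give
\[
\norm F_{L^2(0,t)}\le C\eta Kn(t)^2.
\]
Integrating \eqref{eq_energy}, we obtain $n(t)\le c_1b+C\eta\,n(t)^2$, for some $c_1\ge2$ that depends only on $\lambda_1$. The function $n$ is continuous and $n(0)\le2b$. If $\eta_0$ is so small that $C\eta_0(c_1b+1)^2<1$, then $n$ cannot reach the value $c_1b+1$. Hence $n$ is bounded on $[0,T]$ and $\norm F_{L^2(0,T)}\le C\eta K$. The claims follow from \eqref{eq_psi}, \eqref{eq_energy} and the inequality $\norm v_V^2\ge\lambda_1\norm v_H^2$.
\end{proof}

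\begin{lemma}\label{lem_stability}
For every $b\ge1$ and $T>0$ there exist $\eta_0,C>0$ with the following property. Let $y\in\cE(0,T)$ solve \eqref{eq_y} with $K=K_1$. Let $t_0\in[0,T]$, and let $\bar u$ solve $\bar u'+A\bar u+B(\bar u)=\bar f$ on $[t_0,T]$, with $\norm{\bar u(t_0)}_V\le1$ and $\norm{\bar f}\le b$. If
\[
\max\big(\norm{\rho_{K_1}}_{L^q(0,T)},\ \norm{y(t_0)-\bar u(t_0)}_a,\ \norm{f-\bar f}\big)\le\eta\le\eta_0,
\]
then $\norm{y(T)-\bar u(T)}_a\le C\eta$.
\end{lemma}
\begin{proof}
Here $\zeta=z\in C([0,T];L^4)$ and $g=0$. Since $V^a\subset L^4$ and $a<1$, a fixed point argument for the mild equation produces a solution in $C([t_0,t_1];V^a)$, which can be continued as long as its $V^a$ norm stays bounded. It belongs to $\cE(t_0,t_1)$, so it coincides with $y$. It is thus enough to prove an a priori bound.

The difference $d=y-\bar u$ satisfies
\[
d'+Ad=-B(d)-L_{\bar u}d-L_zy-B(z)+f-\bar f.
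\]
By \eqref{eq_strong}, $\norm{\bar u(t)}_V\le C$. As long as $\norm d_a\le1$, we have
\[
\norm{B(d)+L_{\bar u}d}_{-1}\le C\norm d_a,\qquad\norm{L_zy+B(z)}_{-1-\kappa}\le C\rho_{K_1},
\]
where the second bound uses $L_z=\cR+\cS$. The convolution of $f-\bar f$ with the semigroup has $V$ norm at most $\eta$. So \eqref{eq_smooth} yields
\[
\norm{d(t)}_a\le C\eta+C\int_{t_0}^t(t-s)^{-\vartheta}\norm{d(s)}_a\,ds.
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{h} gives $\norm{d(t)}_a\le C\eta$. For small $\eta_0$ this is less than $1$, so the bound holds up to time $T$.
\end{proof}

\section{Proof of Theorem \ref{th_main}}
We first collect the properties of the quasi-potential that we need. They are essentially contained in \cite{bcf}; we include the short proof.

\begin{lemma}\label{lem_U}
For $x\in V$ and $f\in L^2(0,T;H)$, we have $U(u^x_f(T))\le U(x)+\frac12\norm f^2$. Moreover, $U=+\infty$ outside $V$, and
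\begin{equation}\label{eq_Ubounds}
\norm x_V^2\le c\,U(x)\,e^{cU(x)^2},\qquad U(x)\le c\big(\norm x_V^2+\norm x_V^4\big).
\end{equation}
For $s>0$, the set $\Phi(s)$ is compact in $V^r$ for every $r<1$, and it is not compact in $V$.
\end{lemma}
\begin{proof}
The first claim follows by concatenating paths. The fact that $U=+\infty$ outside $V$, and the first bound in \eqref{eq_Ubounds}, follow from \eqref{eq_strong}. For the second bound, use the path $u(t)=te^{-(1-t)A}x$ on $[0,1]$ and the inequality $\norm{B(u)}_H\le c\norm u_V\norm u_2$. Thus $\Phi(s)$ is bounded in $V$ and contains a ball of $V$. It remains to show that it is closed in $H$.

Let $x_n\in\Phi(s)$ converge to $x$ in $H$. After a time shift and an extension by zero, there are solutions $u_n$ on $(-\infty,0]$, with forces $f_n$, such that $u_n(0)=x_n$ and $\frac12\norm{f_n}^2\le s+1/n$. They are bounded in $L^2(-\infty,0;V)$ and in $\cE(-T,0)$ for each $T$. By the Aubin--Lions lemma, a subsequence converges to a solution $u\in L^2(-\infty,0;V)$, with force $f$, such that $u(0)=x$ and $\frac12\norm f^2\le s$. Then $U(x)\le U(u(t))+s$ for every $t<0$. Since $\liminf_{t\to-\infty}\norm{u(t)}_V=0$, \eqref{eq_Ubounds} gives $U(x)\le s$.
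\end{proof}

The next lemma plays the role of the endpoint estimates of \cite{bc,bfz}, but it allows a small rough perturbation of the controlled equation.

\begin{lemma}\label{lem_endpoint}
Given $R,s\ge0$ and $\gamma,\theta>0$, there exist $T,\eta>0$ such that every solution $y\in\cE(0,T)$ of \eqref{eq_y} with
\[
K=K_1,\qquad\norm{y(0)}_H\le R,\qquad\tfrac12\norm f^2\le s,\qquad\norm{\rho_{K_1}}_{L^q(0,T)}\le\eta
\]
satisfies $\dist_{V^a}(y(T),\Phi(s+\gamma))\le\theta$.
\end{lemma}
\begin{proof}
Choose $\ell\in(0,1]$ such that $U(x)\le\gamma$ when $\norm x_V\le\ell$. Then choose $T$ with $\ell^2T\ge R^2+4s/\lambda_1+1$. For small $\eta$, Lemma \ref{lem_energy} and \eqref{eq_dissip} provide $t_0\in[0,T]$ such that
\[
\norm{v(t_0)}_V\le\ell,\qquad\norm{y(t_0)-v(t_0)}_a\le C\eta.
\]
Let $\bar u$ solve the Navier--Stokes equation with force $f$ and $\bar u(t_0)=v(t_0)$. By Lemma \ref{lem_U}, $\bar u(T)\in\Phi(s+\gamma)$. By Lemma \ref{lem_stability}, $\norm{y(T)-\bar u(T)}_a\le C\eta$, which is at most $\theta$ if $\eta$ is small.
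\end{proof}

\subsection{Exponential estimate}
\begin{proposition}\label{prop_exp}
There exist $T_0,c_0,\e_0>0$, independent of $Q_\e$, such that for every $\e\le\e_0$, every initial law on $H$ and every $K\ge K_1$, the process $Y=u-z$ satisfies
\[
\limsup_{n\to\infty}\P\big(\norm{Y(nT_0)}_H>K\big)<e^{-c_0K^2/\e}.
\]
Moreover, \eqref{eq_NS} has an invariant probability measure on $H$ for every $\e\le\e_0$.
\end{proposition}
\begin{proof}
Define $T_0$ by $e^{-\lambda_1T_0}=1/64$, and let $\eta>0$ be a small constant. For $t\ge0$ and $K\ge K_1$, let $G$ be the set of paths in $\Omega_\e$ such that
\[
\norm{\rho_K}_{L^q(t,t+T_0)}\le\eta,\qquad\norm{(z-\zeta)(t)}_H+\norm{(z-\zeta)(t+T_0)}_H\le\eta K.
\]
By Lemma \ref{lem_rho} and \eqref{eq_g}, $\P(G)\ge1/2$ for $\e\le\e_0(\eta)$, uniformly in $t$ and $K$. Put $c_0=\eta^2/2$. Outside an event of probability at most $e^{-c_0K^2/\e}$, the decomposition \eqref{eq_borell} holds with $\norm h\le\eta K$. The function $y$ in \eqref{eq_shift} then satisfies $\norm{y-Y}_H\le c\eta K$ at the times $t$ and $t+T_0$.

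Suppose also that $\norm{Y(t)}_H\le K$. If $\eta$ is small, then $\norm{y(t)}_H\le2K$. Lemma \ref{lem_energy}, with $b=2$, and \eqref{eq_decay} give
\[
\norm{Y(t+T_0)}_H\le K/4+C\eta K,
\]
with $C$ independent of $K$ and $\eta$. We fix $\eta$ so that $C\eta\le1/4$. We have shown that
\[
\P\big(\norm{Y(t+T_0)}_H>K/2\big)\le\P\big(\norm{Y(t)}_H>K\big)+e^{-c_0K^2/\e},\qquad K\ge K_1.
\]
Iterating this inequality, we get
\begin{equation}\label{eq_iterate}
\P\big(\norm{Y(nT_0)}_H>K\big)\le\P\big(\norm{Y(0)}_H>2^nK\big)+\sum_{l\ge1}e^{-c_04^lK^2/\e}.
\end{equation}
The first term tends to $0$ as $n\to\infty$. If $\e_0$ is so small that $e^{-c_0K_1^2/\e_0}\le1/2$, the sum is strictly less than $e^{-c_0K^2/\e}$. This proves the first claim.

Now fix $\e\le\e_0$ and take $u(0)=0$. By \eqref{eq_iterate}, the variables $\norm{Y(nT_0)}_H$ are bounded in probability. By the bounds for \eqref{eq_det} and the stationarity of $z$, so are the integrals $\int_{nT_0}^{(n+1)T_0}\norm Y_V^2\,dt$. Hence the time averages of the laws of $u=z+Y$ are tight in $H$, and the Krylov--Bogoliubov theorem gives an invariant measure.
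\end{proof}

For the rest of the proof, $u(0)$ has law $\nu_\e$, so $u(t)$ has law $\nu_\e$ for all $t\ge0$. When $r<1$ is given, we take $a\ge r$.

\begin{lemma}\label{lem_small}
For every $\theta>0$ there are deterministic times $t_\e$ such that $\P(\norm{Y(t_\e)}_a>\theta)\to0$ as $\e\to0$.
\end{lemma}
\begin{proof}
By \eqref{eq_Ubounds}, there is $\gamma>0$ such that $\norm x_a\le\theta/2$ on $\Phi(\gamma)$. Let $T$ and $\eta$ be given by Lemma \ref{lem_endpoint} for $R=K_1$, $s=0$, $\gamma$ and $\theta/2$. By Proposition \ref{prop_exp}, there is a time $t$, depending on $\e$, with $\P(\norm{Y(t)}_H>K_1)\le e^{-c_0\lambda_1/\e}$. The process $Y$ solves \eqref{eq_y} with $K=K_1$ and $f=0$. So, with $t_\e=t+T$,
\[
\P(\norm{Y(t_\e)}_a>\theta)\le e^{-c_0\lambda_1/\e}+\P\big(\norm{\rho_{K_1}}_{L^q(t,t+T)}>\eta\big),
\]
which tends to $0$ by Lemma \ref{lem_rho}.
\end{proof}

If \eqref{eq_cond} holds, then $\E\norm{z(t)}_r^2\to0$. Moreover $\nu_\e(V^r)=1$ for small $\e$, because Fubini's theorem provides a time $t$ at which $Y(t)\in V$ almost surely. In view of Lemma \ref{lem_U}, the next two propositions show that \eqref{eq_cond} is sufficient.

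\subsection{Lower bound}
\begin{proposition}
Assume \eqref{eq_Q} and \eqref{eq_cond}. For every $x\in V^r$ and $\theta,\gamma>0$, and all small $\e$,
\[
\nu_\e(\norm{\cdot-x}_r<\theta)\ge e^{-(U(x)+\gamma)/\e}.
\]
\end{proposition}
\begin{proof}
We may assume that $U(x)<\infty$. Choose $T$ and $h\in L^2(0,T;H)$ such that $u^0_h(T)=x$ and $\frac12\norm h^2\le U(x)+\gamma/2$. Take $\eta$ so small that Lemma \ref{lem_stability}, with $t_0=0$ and $\bar u=u^0_h$, gives an error of at most $\theta/2$ in $V^r$. By Lemma \ref{lem_small}, there are times $t_\e$ with $\P(\norm{Y(t_\e)}_a>\eta)\to0$.

Let $h_\e=h(\cdot-t_\e)$, extended by zero. Let $\tilde u$ be the solution with the same initial datum as $u$, driven by $w+\e^{-1/2}\int_0^\cdot h_\e$. Then $y=\tilde u-z(w)$ solves \eqref{eq_y} with $K=K_1$ and $f=\sqrt{Q_\e}\,h_\e$, and $y(t_\e)=Y(t_\e)$. By \eqref{eq_Q} and dominated convergence, $\norm{\sqrt{Q_\e}\,h-h}\to0$. Lemmas \ref{lem_rho} and \ref{lem_stability}, and the convergence $\E\norm{z(t)}_r^2\to0$, show that the event
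\[
\Gamma_\e=\{\norm{\tilde u(t_\e+T)-x}_r<\theta\}
\]
has probability at least $1/2$ for small $\e$. The variable $W=\int\langle h_\e,dw\rangle$ is centered with variance $\norm h^2$, so $\P(W>2\norm h)\le1/4$. By invariance and the Cameron--Martin formula,
\[
\nu_\e(\norm{\cdot-x}_r<\theta)=\E\Big[\mathbf 1_{\Gamma_\e}\exp\Big(-\frac W{\sqrt\e}-\frac{\norm h^2}{2\e}\Big)\Big]\ge\frac14\exp\Big(-\frac{2\norm h}{\sqrt\e}-\frac{\norm h^2}{2\e}\Big).
\]
For small $\e$, this is at least $e^{-(U(x)+\gamma)/\e}$.
\end{proof}

\subsection{Upper bound}
\begin{proposition}
Assume \eqref{eq_Q} and \eqref{eq_cond}. For every $s,\theta,\gamma>0$, and all small $\e$,
\[
\nu_\e\big(\dist_{V^r}(\cdot,\Phi(s))\ge\theta\big)\le e^{-(s-\gamma)/\e}.
\]
\end{proposition}
\begin{proof}
We may assume that $\gamma<s$. Put $s'=s-\gamma/2$ and choose $R\ge K_1$ with $c_0R^2\ge s'$. By Proposition \ref{prop_exp}, there is a time $t$, depending on $\e$, such that
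\[
\P(\norm{Y(t)}_H>R)\le e^{-s'/\e}.
\]
We apply Lemma \ref{lem_endpoint} with radius $R'=R+(2s'/\lambda_1)^{1/2}$, action $s'$, excess $\gamma/2$, and an accuracy in $V^a$ that guarantees the accuracy $\theta/2$ in $V^r$. The resulting $T$ and $\eta$ do not depend on $\e$. For small $\e$, the set
\[
G=\big\{w\in\Omega_\e:\ \norm{\rho_{K_1}}_{L^q(t,t+T)}\le\eta,\ \norm{z(t+T)}_r<\theta/2\big\}
\]
has probability at least $1/2$, by Lemma \ref{lem_rho} and \eqref{eq_cond}.

Outside an event of probability at most $2e^{-s'/\e}$, we therefore have $\norm{Y(t)}_H\le R$ and the decomposition \eqref{eq_borell}, with $\frac12\norm h^2\le s'$. In that case $y=u-z(w')=Y+z^h$ solves \eqref{eq_y} with $K=K_1$ and $\frac12\norm f^2\le s'$, and $\norm{y(t)}_H\le R'$. Lemma \ref{lem_endpoint} gives $\dist_{V^r}(y(t+T),\Phi(s))\le\theta/2$. Since $w'\in G$, it follows that
\[
\dist_{V^r}(u(t+T),\Phi(s))<\theta.
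\]
As $u(t+T)$ has law $\nu_\e$, the probability in the statement is at most $2e^{-s'/\e}$. This is at most $e^{-(s-\gamma)/\e}$ for small $\e$.
\end{proof}

\subsection{Necessity of the scaling}
Suppose first that $r<1$ and that $\nu_\e$ converges weakly in $V^r$ to the Dirac mass at $0$. Since $z(t_\e)=u(t_\e)-Y(t_\e)$ and $z$ is stationary, Lemma \ref{lem_small} shows that $\norm{z(0)}_r\to0$ in probability. On the other hand,
\[
\E\,e^{-\norm{z(0)}_r^2}=\prod_k\big(1+\e\lambda_k^{r-1}\sigma_{\e,k}^2\big)^{-1/2}\le\big(1+\e\Tr(A^{r-1}Q_\e)\big)^{-1/2}.
\]
The left-hand side tends to $1$, so $\e\Tr(A^{r-1}Q_\e)\to0$. This proves the last assertion of the theorem.

Finally, let $r\in\R$ and suppose that $\{\nu_\e\}$ satisfies an LDP in $V^r$ with some rate function $J$. Let $r'=\min(r,-1)$. By the contraction principle, an LDP holds in $V^{r'}$ with rate function $J$, extended by $+\infty$. Condition \eqref{eq_cond} always holds for $r'$, so an LDP also holds in $V^{r'}$ with rate function $U$. Rate functions are unique \cite[Lemma 4.1.4]{dz}, hence $J=U$. In particular $\Phi(1)$ is compact in $V^r$, which forces $r<1$ by Lemma \ref{lem_U}. Since $U$ vanishes only at $0$, the measures $\nu_\e$ converge weakly in $V^r$ to the Dirac mass at $0$. By the previous paragraph, \eqref{eq_cond} holds. The proof of Theorem \ref{th_main} is complete.\qed

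\begin{remark}
Let $r<0$. Proposition \ref{prop_exp} and the Gaussian tails of $z$ give constants $c_r,C_r>0$, independent of $Q_\e$, such that
\[
\nu_\e(\norm x_r>R)\le C_r\,e^{-c_rR^2/\e},\qquad R\ge C_r,\quad\e\le\e_0.
\]
Hence, for fixed $\e\le\e_0$, the invariant measures associated with $(I+\delta A^\beta)^{-1}$ are tight in $V^r$ as $\delta\downarrow0$. Any family $\{\bar\nu_\e\}$ of limit points satisfies the LDP in $V^r$ with rate function $U$. Indeed, we can choose $\delta(\e)\le\e$ so that the Prokhorov distance between $\nu_\e$ and $\bar\nu_\e$ is less than $e^{-1/\e^2}$, and then apply Theorem \ref{th_main}. So the result also covers the case in which the regularization is removed first. We do not construct the limiting white noise dynamics on a bounded domain.
\end{remark}

\end{document}
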